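\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textbf{#1}}}

\begin{document}

\title{A Short Proof of Stability and Energy Growth\\ for the Sheared Vlasov--Poisson--Boltzmann System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Chang and Zhong showed that, for cutoff Maxwell molecules and weak shear, the self-similar shear profile is stable for the Vlasov--Poisson--Boltzmann system on the torus, and they determined the growth of the energy. We give a short proof of these results that does not decompose the solution. It rests on one observation: after conjugation by the polynomial weight $(1+|v|^2/4p)^p$, the linearized collision operator converges in norm, as $p\to\infty$, to the classical self-adjoint operator. This yields a single linear estimate, which controls the perturbation and all its derivatives. One inequality of the original statement omits some spatial derivatives of the data. We show by an example that they are needed, and we prove the corrected inequality.
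\end{abstract}

\tableofcontents

\section{Introduction}

We consider one species of charged particles on $\T^3=(\R/\mathbb Z)^3$, subject to a uniform shear of rate $\alpha>0$. Their distribution $F(t,x,v)\ge0$ obeys the Vlasov--Poisson--Boltzmann (VPB) system
\begin{equation}\label{VPB}
\left\{\begin{aligned}
&\partial_tF+v\cdot\nabla_xF+\nabla_x\phi\cdot\nabla_vF-\alpha v_2\partial_{v_1}F=Q(F,F),\\
&\Delta_x\phi=\int_{\R^3}F\,dv-1,\qquad\int_{\T^3}\phi\,dx=0,\qquad F|_{t=0}=F_0.
\end{aligned}\right.
\end{equation}
Collisions are those of Maxwell molecules with angular cutoff. Thus $Q=Q_+-Q_-$, where
\[
Q_+(f,g)(v)=\int_{\R^3}\!\int_{\mathbb S^2}B_0(\cos\theta)f(v')g(v_*')\,d\omega\,dv_*,
\qquad Q_-(f,g)=\nu_0f\int_{\R^3}g\,dv,
\]
with $v'=v-[(v-v_*)\cdot\omega]\omega$, $v_*'=v+v_*-v'$ and $\cos\theta=\omega\cdot(v-v_*)/|v-v_*|$. We assume
\begin{equation}\label{cutoff}
0\le B_0(z)\le C|z|,\qquad b_0:=3\pi\int_{-1}^1B_0(z)z^2(1-z^2)\,dz>0,
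\end{equation}
and write $\nu_0=\int_{\mathbb S^2}B_0\,d\omega$. Since $\omega$ and $-\omega$ give the same collision, $B_0$ may be taken even.

Shear heats the gas, so the reference state is a spreading solution $e^{-3\beta t}G(e^{-\beta t}v)$. Its profile satisfies
\begin{equation}\label{profile}
\begin{gathered}
-\beta\nabla_v\cdot(vG)-\alpha v_2\partial_{v_1}G=Q(G,G),\\
\int_{\R^3}(1,v,|v|^2)G\,dv=(1,0,3),\qquad
\beta=-\frac\alpha3\int_{\R^3}v_1v_2G\,dv.
\end{gathered}
\end{equation}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $w_l=(1+|v|^2)^l$. By \cite[Theorem~1.1]{DL}, there is $l_*$ such that, for $l\ge l_*$ and $\alpha$ small in terms of $l$, problem \eqref{profile} has a unique smooth solution with
\begin{equation}\label{G}
\Big\|w_l\nabla_v^k\Big[G-\Big(1-\frac{\alpha}{2b_0}v_1v_2\Big)\mu\Big]\Big\|_{L^\infty}\le C_{k,l}\,\alpha^2,\qquad k\ge0.
\end{equation}
Hence $\beta=\alpha^2/(6b_0)+O(\alpha^3)$. We always take $\alpha$ so small that $0<\beta\le\alpha$.

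The moment theory of such flows is presented by Truesdell and Muncaster \cite{TM}, and their existence was studied by Cercignani \cite{Cer}. James, Nota and Vel\'azquez \cite{JNV} constructed self-similar profiles, and Bobylev, Nota and Vel\'azquez \cite{BNV} proved convergence to them. Duan and Liu \cite{DL} developed a weighted $L^\infty$ theory. Duan, Liu and Shen \cite{DLS} then obtained stability and energy growth on $\T^3$ in the absence of an electric field. Other deformations, and shear near vacuum, are treated in \cite{LPZ}.

Without shear, the VPB system near a Maxwellian was solved on the torus by Guo \cite{Guo02}; see \cite{CDL} for perturbations with polynomial tails. The sheared system \eqref{VPB} was solved by Chang and Zhong \cite{CZ}. Like \cite{DL,DLS}, they use Caflisch's decomposition \cite{Caf} to split the perturbation into a part with polynomial tails and a part with Gaussian tails. They then estimate the resulting coupled system, and its derivatives, in both $L^\infty$ and $L^2$. Our purpose is to prove their results more directly.

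\medskip
\noindent\textbf{Notation.}
We write $\langle v\rangle=(1+|v|^2)^{1/2}$ and $\partial^m_n=\partial_x^m\partial_v^n$. For the fixed exponent $l$, set
\[
\|h\|=\|w_lh\|_{L^\infty_{x,v}},\qquad
\|h\|_k=\sum_{|m|+|n|\le k}\|\partial^m_nh\|,\qquad
\mathcal X^k=\{h:\|h\|_k<\infty\}.
\]
On a time interval $[0,T]$ we put $[h]_\gamma=\sup_te^{\gamma t}\|h(t)\|$. The total mass, momentum and energy form the vector
\[
\mathfrak m(h)=\iint(1,v,|v|^2)\,h\,dv\,dx.
\]
Solutions are distributional and weak-$*$ continuous in time. No constant depends on $\alpha$, and constants are also independent of time except in Appendix~\ref{appA}.

\medskip
The results are as follows.

\begin{theorem}\label{thm1}
There are $l_0,\lambda>0$ depending only on $B_0$ with the following property. For $N\ge1$ and $l\ge l_0$ there are $\alpha_0,\varepsilon_0,C>0$, depending only on $B_0,N,l$, such that, if $0<\alpha\le\alpha_0$, $F_0\ge0$, and $h_0=F_0-G$ satisfies
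\begin{equation}\label{data}
\|h_0\|_N\le\varepsilon_0,\qquad\iint h_0\,dv\,dx=0,\qquad\iint vh_0\,dv\,dx=0,
\end{equation}
then \eqref{VPB} has a global solution $F\ge0$, unique in $L^\infty_{\rm loc}([0,\infty);\mathcal X^1)$. For all $t\ge0$, the function $h(t,x,v)=e^{3\beta t}F(t,x,e^{\beta t}v)-G(v)$ and the field satisfy
\begin{align}
\|h(t)\|_k&\le C\|h_0\|_k,\qquad0\le k\le N,\label{main1}\\
\sum_{\substack{|m|+|n|\le N\\ m\ne0}}\|\partial^m_nh(t)\|
&\le Ce^{-[\lambda-(N-1)\beta]t}\sum_{\substack{|m|+|n|\le N\\ m\ne0}}\|\partial^m_nF_0\|,\label{main2}\\
\sum_{|m|\le N}\|\partial_x^m\nabla_x\phi(t)\|_{L^\infty}
&\le Ce^{-\lambda t}\sum_{0<|m|\le N}\|\partial_x^mF_0\|.\label{main3}
\end{align}
\end{theorem}

\begin{theorem}\label{thm2}
For the solution in Theorem~\ref{thm1}, let
\[
\mathcal E_\alpha(t)=e^{-2\beta t}\Big(\iint|v|^2F\,dv\,dx+\|\nabla_x\phi\|_{L^2}^2\Big)-3.
\]
Then $|\mathcal E_\alpha(t)-\mathcal E_\alpha(\infty)|\le Ce^{-\lambda t}$ for some $\mathcal E_\alpha(\infty)\in\R$. In other words, the total energy equals $e^{2\beta t}(3+\mathcal E_\alpha(\infty))+O(e^{(2\beta-\lambda)t})$. The limit satisfies
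\begin{equation}\label{Einf}
\mathcal E_\alpha(\infty)=\frac{b_0+\beta}{b_0+3\beta}\iint
\Big[|v|^2-\frac{\alpha v_1v_2}{b_0+\beta}+\frac{\alpha^2v_2^2}{2(b_0+\beta)^2}\Big]h_0\,dv\,dx+O(\|h_0\|_N^2).
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
We compare these statements with \cite[Theorems~1.1 and~1.2]{CZ}.

\noindent(i) The case $k=0$ of \eqref{main1} improves the first estimate of \cite[Theorem~1.1]{CZ}, which also has $\|\nabla_xh_0\|$ on its right side. Estimates \eqref{main2} and \eqref{main3} are the third and fourth estimates there. Theorem~\ref{thm2} contains \cite[Theorem~1.2]{CZ}, where the rate is some $\tilde\lambda<\min\{\lambda,2b_0+3\beta\}$.

\noindent(ii) The second estimate of \cite[Theorem~1.1]{CZ} is printed as
\begin{equation}\label{printed}
\sum_{0<|n|\le N}\|\partial_v^nh(t)\|\le C\sum_{|m|+|n|\le N,\ |m|\le1}\|\partial^m_nh_0\|.
\end{equation}
For $N=1$ this follows from \eqref{main1}. For $N\ge2$ it is false, as we prove in Appendix~\ref{appB}. The restriction $|m|\le1$ appears to be a slip, since the derivation in \cite{CZ} invokes a bound involving all spatial derivatives of the data up to order $N$. With that restriction deleted, \eqref{printed} follows from \eqref{main1}.
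\end{remark}

Let us describe the method. The linearized collision operator is self-adjoint under the weight $e^{|v|^2/4}$, but commuting this weight with the shear produces the unbounded factor $\alpha v_1v_2$. Polynomial weights have bounded commutators, but they destroy the symmetry. We use the family
\begin{equation}\label{W}
W_p(v)=\Big(1+\frac{|v|^2}{4p}\Big)^p\quad(2\le p<\infty),\qquad W_\infty(v)=e^{|v|^2/4}.
\end{equation}
For finite $p$, the weight $W_p$ is equivalent to $w_p$. Yet the collision operator conjugated by $W_p$ converges \emph{in operator norm} to the self-adjoint one (Lemma~\ref{coll}). We fix $p$ large and then take $\alpha$ small, so that the asymmetry and the commutator are both small bounded perturbations. An ordinary energy estimate therefore applies to the undivided perturbation.

The outcome is one linear estimate in the norm $\|\cdot\|$ (Proposition~\ref{linear}). It involves no derivative of the solution, and it requires no decay of the field. Every $\partial^m_nh$ solves the same linear equation, so the derivative bounds follow by induction on $|n|$. No $L^2$ hierarchy and no system of fluid equations is needed.

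Several ingredients come from earlier work. The gain of a factor $1/p$ at large velocities for weights of high degree goes back to Arkeryd, Esposito and Pulvirenti \cite{AEP}; see also \cite{DL,Cao}, and \cite{GMM} for the related method of enlarging the function space. Weights combining a Gaussian branch with polynomial behavior also occur in \cite[Section~4.3]{JSWZZ}, in a blow-up problem. Our energy functional is a compensating function in the sense of Kawashima \cite{Kaw}; compare \cite{DMS}, and \cite{DS} for the VPB system. The passage from $L^2$ to $L^\infty$ is the iterated Duhamel argument of Vidav \cite{Vid} and Guo \cite{Guo10}. The second-moment system and the structure of its source are due to \cite{DLS}, and were extended to the VPB system in \cite{CZ}. The rates $\lambda-|n|\beta$ are taken from \cite{CZ}. Apart from standard facts on transport equations and the Laplacian, we quote only two results: the existence of $G$ with \eqref{G}, and the classical spectral gap \eqref{gap}.

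Section~\ref{sec2} contains the perturbation equation and the collision estimates. Sections~\ref{sec3} and~\ref{sec4} prove the linear estimate and treat the second moments. The theorems are proved in Section~\ref{sec5}. Local existence and the counterexample to \eqref{printed} are given in the appendices.

\section{Preliminaries}\label{sec2}

Put $\sigma(t)=e^{\beta t}\ge1$ and $Av=\beta v+\alpha v_2e_1$. For a function $h(x,v)$, let
\[
\rho[h]=\int h\,dv,\qquad E[h]=\nabla_x\Delta_x^{-1}\Big(\rho[h]-\int\rho[h]\,dx\Big).
\]
The map $h\mapsto E[h]$ commutes with $\partial_x$, and $E[\partial_{v_i}h]=0$. The gradient of the Green function of $\T^3$ is $O(|x|^{-2})$, so it lies in $L^{4/3}$. Consequently, for $l\ge2$,
\begin{equation}\label{field}
\begin{gathered}
\|E[h]\|_{L^\infty}\le C\|\rho[h]\|_{L^4}\le C\|h\|^{1/2}\|W_2h\|_{L^2}^{1/2},\\
\|E[h]\|_{L^\infty}\le C\min\{\|h\|,\|\nabla_xh\|\}.
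\end{gathered}
\end{equation}
For a given field $E(t,x)$, define
\begin{align*}
D_E&=\partial_t+\sigma v\cdot\nabla_x+(\sigma^{-1}E-Av)\cdot\nabla_v,\\
\mathcal Kh&=Q_+(h,\mu)+Q_+(\mu,h)-\nu_0\mu\rho[h]=\nu_0h+Q(h,\mu)+Q(\mu,h),\\
\mathcal P_Eh&=D_Eh+\nu_0h-\mathcal Kh-\sigma^{-1}E[h]\cdot v\mu.
\end{align*}
For data of mass one, the substitution $f=\sigma^3F(t,x,\sigma v)$ turns \eqref{VPB} into the mass-conserving equation
\begin{equation}\label{feq}
D_{E[f]}f=3\beta f+Q(f,f).
\end{equation}
By \eqref{profile}, the perturbation $h=f-G$ then solves, with $E=E[h]=\nabla_x\phi$,
\begin{equation}\label{heq}
\mathcal P_Eh=\mathcal N:=3\beta h+Q(G-\mu,h)+Q(h,G-\mu)+Q(h,h)-\sigma^{-1}E\cdot\nabla_v(G-\mu).
\end{equation}

The weights \eqref{W} increase to $W_\infty$ as $p\to\infty$, locally uniformly. For finite $p$ we have $|\nabla W_p|\le C_p\langle v\rangle^{-1}W_p$, and hence
\begin{equation}\label{comm}
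|D_EW_p|\le C_p(\alpha+\|E\|_{L^\infty})W_p.
\end{equation}
Let $K_p=W_p\mathcal KW_p^{-1}$. Then $L=\nu_0-K_\infty$ is the usual linearized operator. It is bounded and self-adjoint on $L^2(\R^3)$, with kernel $\operatorname{span}\{1,v,|v|^2\}\sqrt\mu$. Let $\mathbf P_0$ be the orthogonal projection onto this kernel, and let $\mathbf P_1=I-\mathbf P_0$. The classical spectral gap states that, for some $\delta_0>0$,
\begin{equation}\label{gap}
\langle Lg,g\rangle\ge\delta_0\|\mathbf P_1g\|_{L^2_v}^2.
\end{equation}
See \cite[Chapter~7]{CIP}, or \cite{Bob} for the explicit spectrum in the Maxwell case.

\begin{lemma}\label{coll}
\begin{enumerate}
\item[\rm(i)] For $l\ge2$ we have $\|Q_\pm(f,g)\|\le C_l\|f\|\,\|g\|$.
\item[\rm(ii)] For $2\le p\le\infty$, the operator $K_p$ has an integral kernel $\mathsf k_p$ with
\[
\int|\mathsf k_p(v,u)|\,du\le C_0\big(\langle v\rangle^{-2}+p^{-1}\big),\qquad
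\int|\mathsf k_p(v,u)|\,dv\le C_0,
\]
where $C_0$ depends only on $B_0$.
\item[\rm(iii)] Let $\Omega_R=\{(v,u):|v|\le R,\ |u|\le R,\ |u-v|\ge1/R\}$. On $\Omega_R$, the kernels $\mathsf k_p$ are uniformly bounded and converge uniformly to $\mathsf k_\infty$. For each $\varepsilon>0$ there are $R,p_\varepsilon<\infty$ such that
\[
\sup_v\int|\mathsf k_p(v,u)|\mathbf 1_{(v,u)\notin\Omega_R}\,du\le\varepsilon\qquad(p_\varepsilon\le p\le\infty).
\]
\item[\rm(iv)] $\|K_p-K_\infty\|_{L^2\to L^2}\to0$ as $p\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with two classical changes of variables. In polar coordinates about $v-v_*$, the map $(\theta,\varphi)\mapsto(\frac\pi2-\theta,\varphi+\pi)$ of the hemisphere exchanges $v'$ and $v_*'$ and preserves $|\cos\theta|\,d\omega$. So we may exchange $v'$ and $v_*'$ in a gain integral, at the cost of replacing $B_0$ by another kernel bounded by $C|\cos\theta|$.

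Next write $v_*=v+r\omega+z$ with $r\in\R$ and $z\perp\omega$. Then $u:=v'=v+r\omega$ and $y:=v_*'=v+z$. This gives Carleman's formula
\begin{equation}\label{carl}
Q_+(f,g)(v)=2\int_{\R^3}\frac{f(u)}{|u-v|^2}\int_{\Sigma}B_0\Big(\frac{|u-v|}{|u-y|}\Big)g(y)\,dy\,du,
\end{equation}
where $\Sigma$ is the plane through $v$ normal to $u-v$. On $\Sigma$, conservation of energy gives $|u|^2+|y|^2\ge|v|^2$.

We also use two elementary bounds. For $s\ge0$ and $2\le p<\infty$,
\begin{gather}
\int_{\Sigma\cap\{|y|^2\ge s\}}\frac{dy}{W_p(y)}\le\pi\int_s^\infty\Big(1+\frac\tau{4p}\Big)^{-p}d\tau\le8\pi\Big(1+\frac s{4p}\Big)^{1-p},\label{plane}\\
\int_{\R^3}\frac{du}{|u-v|^2\langle u\rangle^4}\le C\langle v\rangle^{-2}.\label{riesz}
\end{gather}
For the first, use polar coordinates in $\Sigma$. For the second, split the integral at $|u-v|=\langle v\rangle/2$.

(i) The loss term is immediate. For the gain term it suffices to bound $Q_+(W_l^{-1},W_l^{-1})$. By the exchange we may restrict to $|y|\ge|u|$, where $|y|^2\ge|v|^2/2$. Now \eqref{carl}--\eqref{riesz} give the bound $C_l\langle v\rangle^{2-2l}\langle v\rangle^{-2}=C_l/w_l(v)$.

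(ii) By the exchange and \eqref{carl}, $\mathcal K$ has a kernel with $|\mathsf k(v,u)|\le C(1+|u-v|^{-2})$. The kernel of $K_p$ is $\mathsf k_p(v,u)=W_p(v)\mathsf k(v,u)/W_p(u)$.

Let $p<\infty$ and $s=(|v|^2-|u|^2)_+$. The whole plane $\Sigma$ lies in $\{|y|^2\ge s\}$, and
\[
1+\frac{|v|^2}{4p}\le\Big(1+\frac s{4p}\Big)\Big(1+\frac{|u|^2}{4p}\Big).
\]
Raising this to the power $p-1$ and using \eqref{plane}, we obtain
\[
W_p(v)\int_\Sigma\frac{dy}{W_p(y)}\le8\pi\Big(1+\frac{|v|^2}{4p}\Big)e^{|u|^2/4}.
\]
Use the exchange to place $\mu$ in the variable $u$ in both gain terms. Then \eqref{carl} and \eqref{riesz} give
\[
W_p\big[Q_+(W_p^{-1},\mu)+Q_+(\mu,W_p^{-1})\big](v)
\le C\Big(1+\frac{|v|^2}{4p}\Big)\int\frac{e^{-|u|^2/4}}{|u-v|^2}\,du
\le C\big(\langle v\rangle^{-2}+p^{-1}\big).
\]
The loss term contributes at most $\nu_0W_\infty\mu\int W_2^{-1}\le Ce^{-|v|^2/4}$. This proves the first bound.

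For the second, note that $W_p(v')\le W_p(v)W_p(v_*)$. The change from post-collisional to pre-collisional variables therefore gives
\[
\|W_pQ_+(f,g)\|_{L^1}\le\nu_0\|W_pf\|_{L^1}\|W_pg\|_{L^1}.
\]
Since $\|W_p\mu\|_{L^1}\le\|W_\infty\mu\|_{L^1}<\infty$, the operators $K_p$ are uniformly bounded on $L^1$, which is the second bound. Both bounds pass to $p=\infty$ by Fatou's lemma.

(iii) The first assertion holds because $\mathsf k$ is bounded on $\Omega_R$. By (ii), choose $R_1$ and $p_\varepsilon$ so that the full integral is at most $\varepsilon$ when $|v|\ge R_1$ and $p\ge p_\varepsilon$. For $|v|\le R_1$ and all $p$,
\[
|\mathsf k_p(v,u)|\le C_{R_1}(1+|u-v|^{-2})\langle u\rangle^{-4}.
\]
The integral of this majorant over $\{|u|>R\}\cup\{|u-v|<1/R\}$ tends to zero as $R\to\infty$, uniformly for $|v|\le R_1$.

(iv) By (iii), $\sup_v\int|\mathsf k_p-\mathsf k_\infty|\,du\to0$. By (ii), $\int|\mathsf k_p-\mathsf k_\infty|\,dv\le2C_0$. Schur's test concludes the proof.
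\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity} Estimates}\label{sec3}

In this section and in Section~\ref{sec41}, $E$ is a prescribed field on a finite interval $[0,T]$, and we study the linear problem
\begin{equation}\label{lin}
\mathcal P_Eh=S,\qquad h,S\in L^\infty(0,T;\mathcal X^0),\qquad
\alpha+\sup_t\|E(t)\|_{W^{1,\infty}}\le\eta\le1.
\end{equation}
Let $(X,V)(s;t,x,v)$ be the characteristic of $D_E$ that passes through $(x,v)$ at time $t$. The coefficients of $D_E$ are Lipschitz in $(x,v)$. Hence the flow is bi-Lipschitz, and solutions of \eqref{lin} satisfy Duhamel's formula along almost every characteristic.

\begin{lemma}\label{average}
Let $R,M\ge1$, and let $\eta$ be small in terms of $M$. If $M^{-1}\le t-s\le M$, then for every $\varrho\ge0$ on $\T^3$,
\[
\int_{|u|\le R}\varrho\big(X(s;t,x,u)\big)\,du\le C_{R,M}\|\varrho\|_{L^1(\T^3)}.
\]
\end{lemma}

\begin{proof}
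Lift $X$ to $\R^3$. From $\dot X=\sigma V$ and $\dot V=\sigma^{-1}E-AV$ we get $\ddot X=E(s,X)-\alpha\dot X_2e_1$. The difference $d$ of the trajectories with final velocities $u$ and $u'$ thus satisfies
\[
|\ddot d|\le C\eta(|d|+|\dot d|),\qquad d(t)=0,\qquad\dot d(t)=\sigma(t)(u-u').
\]
Put $\ell=\sigma(t)(t-s)\ge M^{-1}$. Gr\"onwall's inequality and Taylor's formula give
\[
|d(s)+\ell(u-u')|\le C_M\eta\,\ell|u-u'|\le\tfrac12\ell|u-u'|.
\]
So $u\mapsto X(s;t,x,u)$ is bi-Lipschitz, with Jacobian at least $(\ell/2)^3$ in absolute value. It maps $\{|u|\le R\}$ into a ball of radius $2\ell R$, which meets at most $C(1+\ell R)^3$ period cells. The integral is therefore at most $C(\ell^{-1}+R)^3\|\varrho\|_{L^1}$.
\end{proof}

\begin{lemma}\label{Linf}
There is $l_1\ge2$, depending only on $B_0$, such that the following holds. If $l\ge l_1$, $\eta$ is small in terms of $l$, and $0\le\gamma\le\nu_0/2$, then \eqref{lin} implies
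\[
[h]_\gamma\le C_l\big(\|h(0)\|+[S]_\gamma+Z\big),\qquad Z:=\sup_te^{\gamma t}\|W_2h(t)\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Write $|\psi|_\gamma=\sup_te^{\gamma t}\|\psi(t)\|_{L^\infty}$. Let $g=W_lh$ and $Y=|g|_\gamma<\infty$. Then
\[
(D_E+\nu_0)g=K_lg+S_1,\qquad S_1=W_lS+(D_EW_l)h+\sigma^{-1}E[h]\cdot vW_l\mu.
\]
By \eqref{field} and \eqref{comm}, $|S_1|_\gamma\le C_l([S]_\gamma+\eta Y+\sqrt{YZ})$.

\step{Step 1. Iteration.}
The Duhamel operator
\[
\mathcal J\psi(t,x,v)=\int_0^te^{-\nu_0(t-s)}\psi\big(s,X(s;t,x,v),V(s;t,x,v)\big)\,ds
\]
has norm at most $2/\nu_0$ for $|\cdot|_\gamma$. Given $\varepsilon>0$, take $R$ and $p_\varepsilon$ from Lemma~\ref{coll}(iii), and let $l\ge p_\varepsilon$. Let $K^\flat$ be the operator with kernel $\mathsf k_l\mathbf 1_{\Omega_R}$. Duhamel's formula reads
\[
g=g^\sharp+\mathcal JK^\flat g,\qquad
|g^\sharp|_\gamma\le\|g(0)\|_{L^\infty}+\frac2{\nu_0}\big(\varepsilon Y+|S_1|_\gamma\big).
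\]
Inserting this identity into itself gives $g=(I+\mathcal JK^\flat)g^\sharp+\mathcal JK^\flat\mathcal JK^\flat g$.

By Lemma~\ref{coll}(ii), the norm of $K^\flat$ on $L^\infty$ is at most $2C_0$, whatever $\varepsilon$ and $l$ are. We can therefore fix $\varepsilon$, and with it $R$ and $l_1=p_\varepsilon$, in terms of $B_0$ alone so that
\begin{equation}\label{iter}
Y\le\tfrac14Y+C_l\big(\|h(0)\|+[S]_\gamma+\eta Y+\sqrt{YZ}\big)+\frac2{\nu_0}|K^\flat\mathcal JK^\flat g|_\gamma.
\end{equation}

\step{Step 2. The last term.}
Let $\varrho(s,y)=\int_{|u|\le R}|g(s,y,u)|\,du$. Then
\[
\|\varrho(s)\|_{L^\infty}\le Ce^{-\gamma s}Y,\qquad\|\varrho(s)\|_{L^1}\le Ce^{-\gamma s}Z.
\]
Since the kernel of $K^\flat$ is bounded and supported in $\Omega_R$,
\[
|K^\flat\mathcal JK^\flat g(t,x,v)|\le C\int_0^te^{-\nu_0(t-s)}\int_{|u|\le R}\varrho\big(s,X(s;t,x,u)\big)\,du\,ds.
\]
Apply Lemma~\ref{average} when $M^{-1}\le t-s\le M$, and use the $L^\infty$ bound on $\varrho$ otherwise. This gives
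\[
|K^\flat\mathcal JK^\flat g|_\gamma\le C\big(M^{-1}+e^{-\nu_0M/2}\big)Y+C_MZ.
\]
Choose $M$ large and then $\eta$ small. After Young's inequality for $\sqrt{YZ}$, all multiples of $Y$ on the right of \eqref{iter} are absorbed.
\end{proof}

\section{\texorpdfstring{$L^2$}{L2} Estimates}\label{sec4}

\subsection{Energy Estimate with a Polynomial Weight}\label{sec41}

\begin{lemma}\label{L2}
There are $\kappa\ge2$ and $0<\lambda\le\frac12\min\{\nu_0,b_0\}$, depending only on $B_0$, such that the following holds. If $l\ge\kappa+1$, $\eta$ is small, and $0\le\gamma\le\lambda$, then \eqref{lin} implies
\[
\sup_te^{\gamma t}\|W_\kappa h(t)\|_{L^2}\le C\Big(\|h(0)\|+[S]_\gamma+\sup_te^{\gamma t}|\mathfrak m(h(t))|\Big).
\]
\end{lemma}

\begin{proof}
\step{Step 1. One Fourier mode.}
In this step $g$ depends only on $v$, and $|g|$ denotes its norm in complex $L^2(\R^3)$. Fix $r\ge1$ and a unit vector $e$, and write $v_e=v\cdot e$. Define
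\[
\Lambda_0g=\langle g,\sqrt\mu\rangle\,v_e\sqrt\mu,\qquad
\mathcal V=v_e+r^{-2}\Lambda_0,\qquad
\Lambda=\mathbf P_1v_e\mathbf P_0+\Lambda_0,
\]
and, for a small $\delta>0$,
\[
H_{r,e}(g)=|g|^2+r^{-2}|\langle g,\sqrt\mu\rangle|^2+\delta r^{-1}\re\langle i\Lambda g,g\rangle.
\]
We claim that $\delta$ and $c_1>0$ can be fixed, independently of $r$ and $e$, so that $\frac12|g|^2\le H_{r,e}(g)\le3|g|^2$ and
\begin{equation}\label{mode}
\frac d{dt}H_{r,e}(g)\le-c_1|g|^2\qquad\text{along}\quad\dot g=-ir\mathcal Vg-Lg.
\end{equation}

Put $a=\langle g,\sqrt\mu\rangle$ and $b=\langle g,v_e\sqrt\mu\rangle$. Then
\[
\dot a=-irb,\qquad\frac d{dt}|g|^2=-2\langle Lg,g\rangle-2r^{-1}\re(ia\bar b).
\]
So the first two terms of $H_{r,e}$ together have derivative $-2\langle Lg,g\rangle$. The third term has derivative $-\delta q(g)+O(\delta|g||\mathbf P_1g|)$, where
\[
q(g)=\re\langle\Lambda g,\mathcal Vg\rangle-\re\langle\Lambda\mathcal Vg,g\rangle.
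\]
The form $q$ is bounded on $L^2$, uniformly in $r$ and $e$. Indeed, the ranges of $\Lambda$ and $\Lambda^*$ consist of polynomials of degree at most three times $\sqrt\mu$.

To evaluate $q$ on $\ker L$, rotate so that $e=e_1$, and write
\[
g=\Big[a+b_1v_1+b_2v_2+b_3v_3+c\,\frac{|v|^2-3}{\sqrt6}\Big]\sqrt\mu.
\]
Then
\[
\mathbf P_1(v_1g)=\Big[b_1\Big(v_1^2-\frac{|v|^2}3\Big)+b_2v_1v_2+b_3v_1v_3+c\,v_1\frac{|v|^2-5}{\sqrt6}\Big]\sqrt\mu.
\]
Gaussian integration gives $\langle\Lambda\mathcal Vg,g\rangle=|b_1|^2$ and
\[
\langle\Lambda g,\mathcal Vg\rangle=\tfrac43|b_1|^2+|b_2|^2+|b_3|^2+\tfrac53|c|^2+(1+r^{-2})|a|^2+\sqrt{\tfrac23}\,a\bar c.
\]
Hence $q(g)\ge\frac13|g|^2$ on $\ker L$. For general $g$ it follows that $q(g)\ge\frac13|\mathbf P_0g|^2-C|g||\mathbf P_1g|$. By \eqref{gap},
\[
\frac d{dt}H_{r,e}(g)\le-2\delta_0|\mathbf P_1g|^2-\frac\delta3|\mathbf P_0g|^2+C\delta|g||\mathbf P_1g|,
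\]
and the claim follows for small $\delta$.

\step{Step 2. The weighted equation.}
Let $g=W_\kappa h$. Since $l\ge\kappa+1$, we have $\|W_\kappa\psi\|_{L^2}\le C\|\psi\|$ for every $\psi$. The function $g$ solves
\begin{equation}\label{geq}
\partial_tg+\sigma v\cdot\nabla_xg-\sigma^{-1}E[\sqrt\mu g]\cdot v\sqrt\mu+Lg=(Av-\sigma^{-1}E)\cdot\nabla_vg+S_2,
\end{equation}
where
\begin{align*}
S_2={}&W_\kappa S+(D_EW_\kappa)h+(K_\kappa-K_\infty)g\\
&+\sigma^{-1}\big(E[g/W_\kappa]\cdot vW_\kappa\mu-E[g/W_\infty]\cdot vW_\infty\mu\big).
\end{align*}
By dominated convergence, $\langle v\rangle^2W_\kappa^{-1}\to\langle v\rangle^2W_\infty^{-1}$ and $vW_\kappa\mu\to vW_\infty\mu$ in $L^2_v$ as $\kappa\to\infty$. Combine this with Lemma~\ref{coll}(iv), \eqref{comm}, and the bound $\|E[\psi]\|_{L^2}\le\|\rho[\psi]\|_{L^2}$. We find numbers $\varepsilon_\kappa\to0$ such that
\begin{equation}\label{errors}
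\begin{aligned}
\|S_2\|_{L^2}&\le\|W_\kappa S\|_{L^2}+(\varepsilon_\kappa+C_\kappa\eta)\|g\|_{L^2},\\
\|\mathbf P_0\hat g(0)\|_{L^2_v}&\le C|\mathfrak m(h)|+\varepsilon_\kappa\|g\|_{L^2}.
\end{aligned}
\end{equation}
Here $\hat g(\xi)$, $\xi\in2\pi\mathbb Z^3$, are the Fourier coefficients in $x$. The second line compares $\mathfrak m(g/W_\infty)$, which determines $\mathbf P_0\hat g(0)$, with $\mathfrak m(h)=\mathfrak m(g/W_\kappa)$.

\step{Step 3. Summation.}
For $\xi\ne0$, the left side of \eqref{geq} has Fourier coefficient $(\partial_t+ir\mathcal V+L)\hat g(\xi)$, with $r=\sigma|\xi|\ge1$ and $e=\xi/|\xi|$. Set
\[
\mathcal H(t)=\|\hat g(0)\|_{L^2_v}^2+\sum_{\xi\ne0}H_{\sigma|\xi|,\,\xi/|\xi|}(\hat g(\xi)).
\]
Then $\frac12\|g\|_{L^2}^2\le\mathcal H\le3\|g\|_{L^2}^2$.

We may differentiate $\mathcal H$ for the following reason. Its part $\|g\|_{L^2}^2$ satisfies the energy identity, by integration along characteristics. The rest is a bounded quadratic form in finitely many Gaussian moments of $g$. These moments have time derivatives in $H^{-1}_x$, and every term of the form carries a factor $r^{-1}$.

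The terms of \eqref{geq} contribute to $\mathcal H'$ as follows.
\begin{itemize}
\item The left side is handled by \eqref{mode} for $\xi\ne0$, and by \eqref{gap} for $\xi=0$.
\item The drift $(Av-\sigma^{-1}E)\cdot\nabla_vg$ contributes $-3\beta\|g\|_{L^2}^2$ to the derivative of $\|g\|_{L^2}^2$. After an integration by parts in $v$, each of its Gaussian moments is $O(\eta\|g\|_{L^2})$ in $L^2_x$. Its total contribution is thus $O(\eta\|g\|_{L^2}^2)$.
\item The variation $\dot r=\beta r$ contributes $O(\eta\|g\|_{L^2}^2)$, and $S_2$ contributes $O(\|S_2\|_{L^2}\|g\|_{L^2})$.
\end{itemize}
Therefore, with $c_2>0$ and $C$ independent of $\kappa$,
\[
\mathcal H'\le-(c_2-C\eta)\|g\|_{L^2}^2+C\|\mathbf P_0\hat g(0)\|_{L^2_v}^2+C\|S_2\|_{L^2}\|g\|_{L^2}.
\]
Insert \eqref{errors}, fix $\kappa$ large, and then take $\eta$ small. For a sufficiently small $\lambda>0$ depending only on $B_0$, we get
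\[
\mathcal H'+4\lambda\mathcal H\le C\big(\|W_\kappa S\|_{L^2}^2+|\mathfrak m(h)|^2\big).
\]
Integration in time proves the lemma.
\end{proof}

From now on $\lambda$ is the constant of Lemma~\ref{L2}, and $l\ge l_0:=\max\{l_*,l_1,\kappa+1,4\}$. Since $W_2\le W_\kappa$, Lemmas~\ref{Linf} and~\ref{L2} combine to give the linear estimate.

\begin{proposition}\label{linear}
If $\eta$ is small in terms of $l$, then every solution of \eqref{lin} satisfies
\[
[h]_\gamma\le C_l\Big(\|h(0)\|+[S]_\gamma+\sup_te^{\gamma t}|\mathfrak m(h(t))|\Big),\qquad0\le\gamma\le\lambda.
\]
\end{proposition}

\subsection{Zero-Frequency Moments}

We return to the nonlinear problem. The following lemma is the moment argument of \cite{DLS,CZ}, written without explicit eigenvalues. Put $b_\beta=b_0+\beta$ and
\[
U(t)=\iint\begin{pmatrix}|v|^2\\ v_1v_2\\ v_2^2\end{pmatrix}h\,dv\,dx,\qquad
\mathsf A=\begin{pmatrix}2\beta&2\alpha&0\\0&2b_\beta&\alpha\\-\frac23b_0&0&2b_\beta\end{pmatrix}.
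\]

\begin{lemma}\label{moments}
Let $h\in L^\infty(0,T;\mathcal X^1)$ solve \eqref{heq}, with zero total mass and momentum at $t=0$. Then both remain zero, and
\begin{equation}\label{ode}
U'+\mathsf AU=\mathcal R,\qquad|\mathcal R|\le C\|h\|\,\|\nabla_xh\|.
\end{equation}
For small $\alpha$ there is a matrix $\Pi$ such that, for $t\ge0$,
\begin{equation}\label{proj}
|\Pi|\le C,\qquad|e^{-t\mathsf A}-\Pi|\le Ce^{-b_0t},\qquad
(\Pi U)_1=\frac{b_\beta}{b_0+3\beta}\Big(U_1-\frac\alpha{b_\beta}U_2+\frac{\alpha^2}{2b_\beta^2}U_3\Big).
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1. The moment equations.}
Let $(\rho,\mathbf j,\mathsf M)=\int(1,v,v\otimes v)h\,dv$, and let $\mathsf M_G=\int v\otimes v\,G\,dv$. A bar denotes the average in $x$, and ${}^\circ$ denotes the traceless part. Conservation of mass gives $\bar\rho=0$. Since $\int(1+\Delta\phi)\nabla\phi\,dx=0$, we have $\bar{\mathbf j}'=-A\bar{\mathbf j}$, so $\bar{\mathbf j}=0$.

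Let $u=v-v_*$ and $u'=u-2(u\cdot\omega)\omega$. A collision changes $v\otimes v+v_*\otimes v_*$ by $\frac12(u'\otimes u'-u\otimes u)$. The integral of this tensor against $B_0\,d\omega$ is symmetric, traceless, and invariant under rotations about $u$. It is thus a multiple of $(u\otimes u)^\circ$, and contraction with $u\otimes u$ shows that the multiple is $-2b_0$. For $f=G+h$ we obtain the classical identity (cf.\ \cite{TM,JNV})
\[
\int v\otimes v\,Q(f,f)\,dv=-2b_0\big[(1+\rho)(\mathsf M_G+\mathsf M)-\mathbf j\otimes\mathbf j\big]^\circ.
\]
Take second moments in \eqref{feq}, subtract the same identity for $G$, and use $\bar\rho=0$. This gives
\[
\bar{\mathsf M}'+A\bar{\mathsf M}+\bar{\mathsf M}A^{\mathsf T}+2b_0\bar{\mathsf M}^\circ
=\int_{\T^3}\Big[\sigma^{-1}(E\otimes\mathbf j+\mathbf j\otimes E)-2b_0(\rho\mathsf M-\mathbf j\otimes\mathbf j)^\circ\Big]dx.
\]
Every product on the right contains $\rho$ or $\mathbf j$. These have mean zero, so they are bounded by $C\|\nabla_xh\|$. The other factor is bounded by $C\|h\|$. The trace and the entries $12$ and $22$ now give \eqref{ode}.

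\step{Step 2. The matrix $\mathsf A$.}
Since $G$ is stationary, its moment vector $U_G$ satisfies $\mathsf AU_G=0$. By \eqref{profile} and the last two rows of this identity,
\[
U_G=\big(3,\,-3\beta/\alpha,\,b_0/b_\beta\big)^{\mathsf T},\qquad\alpha^2b_0=6\beta b_\beta^2.
\]
It follows that $\zeta=(1,-\alpha/b_\beta,\alpha^2/(2b_\beta^2))$ satisfies $\zeta\mathsf A=0$ and $\zeta U_G=3(b_0+3\beta)/b_\beta$.

At $\alpha=\beta=0$ the eigenvalues of $\mathsf A$ are $0,2b_0,2b_0$. For small $\alpha$, therefore, exactly one eigenvalue lies in $|z|<b_0/2$, and it must be $0$. The other two lie in $|z-2b_0|<b_0/2$. The resolvent is uniformly bounded on the two boundary circles. Cauchy's formula for $e^{-t\mathsf A}$ then gives \eqref{proj}, with $\Pi=U_G\zeta/(\zeta U_G)$ the spectral projection at $0$.
\end{proof}

\section{Global Existence and Large-Time Behavior}\label{sec5}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm1}}]
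In Steps 1--3 we assume that $h$ solves \eqref{heq} on a finite interval $[0,T]$, with data satisfying \eqref{data}, and that
\begin{equation}\label{apriori}
\sup_t\|h(t)\|_N\le\eta,\qquad\alpha\le\eta,\qquad N\beta\le\lambda.
\end{equation}
Here $\eta\le1$ is small in terms of $N$ and $l$. By \eqref{field}, the field $E=E[h]$ satisfies $\|E\|_{W^{1,\infty}}\le C\eta$, so Proposition~\ref{linear} is available. Define
\[
y_k=\sum_{\substack{|n|=k\\0<|m|\le N-k}}\|\partial^m_nh\|\quad(0\le k<N),\qquad
z_k=\sum_{|n|=k}\|\partial_v^nh\|\quad(0\le k\le N),
\]
and put $y_{-1}=0$.

\step{Step 1. The differentiated equation.}
Let $|n|=k$ and $|m|+k\le N$. Differentiating \eqref{heq} gives
\begin{align*}
\mathcal P_E\partial^m_nh={}&\partial^m_n\mathcal N-\sigma\sum_{i:\,n_i>0}n_i\,\partial^{m+e_i}_{n-e_i}h
+[\partial_v^n,Av\cdot\nabla_v]\partial_x^mh\\
&-\sigma^{-1}[\partial_x^m,E\cdot\nabla_v]\partial_v^nh+[\partial_v^n,\mathcal K]\partial_x^mh
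+\mathbf 1_{n\ne0}\,\sigma^{-1}\partial_x^mE\cdot\partial_v^n(v\mu).
\end{align*}
Since $Q$ commutes with translations in $v$, it obeys the Leibniz rule in $v$ as well as in $x$. In particular, every term of $[\partial_v^n,\mathcal K]$ has at least one derivative on $\mu$. We use Lemma~\ref{coll}(i), \eqref{field}, \eqref{apriori}, and the bound $\|G-\mu\|_{N+1}\le C\alpha$ from \eqref{G}.

Suppose first that $m\ne0$. Each product in $\partial^m_nQ(h,h)$ has a factor carrying an $x$-derivative, and the other factor is bounded by $\eta$. Each product in the commutator with $E\cdot\nabla_v$ has an $x$-derivative on $E$, and at most $N$ derivatives on $h$. The six terms on the right are thus bounded, in order, by constant multiples of
\[
\eta\sum_{j\le k}y_j,\qquad\sigma y_{k-1},\qquad\eta y_k,\qquad\eta y_0,\qquad\sum_{j<k}y_j,\qquad\mathbf 1_{k>0}\,y_0.
\]
If $m=0$, the fourth term vanishes and the second is again bounded by $C\sigma y_{k-1}$. The other bounds hold with $z$ in place of $y$. Hence
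\begin{align}
\|\mathcal P_E\partial^m_nh\|&\le C\eta y_k+C\sigma\sum_{j<k}y_j\qquad(m\ne0),\label{srcx}\\
\|\mathcal P_E\partial_v^nh\|&\le C\eta z_k+C\sum_{j<k}z_j+C\sigma y_{k-1}.\label{srcv}
\end{align}

\step{Step 2. Decay of spatial derivatives.}
Let $Y_k=\sup_te^{(\lambda-k\beta)t}y_k(t)$. For $m\ne0$ we have $\mathfrak m(\partial^m_nh)=0$. For $j<k$ we have $e^{(\lambda-k\beta)t}\sigma y_j\le Y_j$. Proposition~\ref{linear} with $\gamma=\lambda-k\beta$, together with \eqref{srcx}, gives
\[
Y_k\le Cy_k(0)+C\eta Y_k+C\sum_{j<k}Y_j.
\]
Absorb the term $C\eta Y_k$ and induct on $k$ to obtain
\begin{equation}\label{Yk}
Y_k\le C\sum_{j\le k}y_j(0),\qquad0\le k<N.
\end{equation}
This proves \eqref{main2} on $[0,T]$. The case $k=0$ and \eqref{field} give \eqref{main3}.

\step{Step 3. Uniform bounds.}
Let $Z_k=\sup_tz_k(t)$. By \eqref{Yk}, $Y_0\le C\eta$. So the source in \eqref{ode} satisfies $|\mathcal R(t)|\le C\eta Z_0e^{-\lambda t}$. Lemma~\ref{moments} then yields
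\[
|\mathfrak m(h(t))|\le|U(t)|\le C\|h_0\|+C\eta Z_0.
\]
Proposition~\ref{linear} with $\gamma=0$ and \eqref{srcv} give $Z_0\le C\|h_0\|+C\eta Z_0$. Hence $Z_0\le C\|h_0\|$.

For $n\ne0$, integration by parts expresses $\mathfrak m(\partial_v^nh)$ through the total mass and momentum of $h$, so it vanishes. Moreover $\sigma y_{k-1}\le Y_{k-1}$, because $k\beta\le\lambda$. Therefore
\[
Z_k\le Cz_k(0)+C\eta Z_k+C\sum_{j<k}Z_j+CY_{k-1},\qquad1\le k\le N.
\]
By induction and \eqref{Yk}, there is $C_*\ge1$ such that
\begin{equation}\label{closed}
\sup_t\|h(t)\|_N\le C_*\|h_0\|_N.
\end{equation}
The same argument works with any $k\in\{1,\dots,N\}$ in place of $N$. Together with the bound on $Z_0$, this proves \eqref{main1} on $[0,T]$.

\step{Step 4. Continuation.}
Fix $\eta$ as above. Choose $\alpha_0$ so that the last two conditions in \eqref{apriori} hold, and set $\varepsilon_0=\eta/(2C_*)$. Given $T_0<\infty$, let $\tau$ be the time in Lemma~\ref{local}.

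Suppose that a solution with $G+h\ge0$ satisfies \eqref{apriori} on $[0,T]$, where $T\le T_0$; this is true for $T=0$. By \eqref{closed}, $\|h(T)\|_N\le\eta/2$. Lemma~\ref{local} extends the solution to $[0,T+\tau]$, preserving nonnegativity and \eqref{apriori}. Finitely many such steps reach $T_0$. Since $T_0$ is arbitrary, the solution is global and the estimates hold for all $t$. Uniqueness is part of Lemma~\ref{local}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm2}}]
We have $\mathcal E_\alpha=U_1+\sigma^{-2}\|\nabla_x\phi\|_{L^2}^2$, and the last term is $O(e^{-2\lambda t})$ by \eqref{main3}. By \eqref{ode}, \eqref{main1} and \eqref{Yk}, $|\mathcal R(t)|\le C\|h_0\|_N^2e^{-\lambda t}$. Define
\[
U_\infty=\Pi U(0)+\int_0^\infty\Pi\mathcal R(s)\,ds=\Pi U(0)+O(\|h_0\|_N^2).
\]
Duhamel's formula gives
\[
U(t)-U_\infty=(e^{-t\mathsf A}-\Pi)U(0)+\int_0^t(e^{-(t-s)\mathsf A}-\Pi)\mathcal R(s)\,ds-\int_t^\infty\Pi\mathcal R(s)\,ds.
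\]
Each term is $O(e^{-\lambda t})$, by \eqref{proj} and $\lambda\le b_0/2$. Thus $\mathcal E_\alpha(\infty)=(U_\infty)_1$, and \eqref{Einf} follows from the last formula in \eqref{proj}.
\end{proof}

\appendix

\section{Local Existence}\label{appA}

\begin{lemma}\label{local}
Let $N\ge1$ and $T_0<\infty$. There is $\tau>0$ with the following property. If $0\le t_0\le T_0$, $f(t_0)\ge0$ and $\|f(t_0)-G\|_N\le1$, then \eqref{feq} has a nonnegative solution on $[t_0,t_0+\tau]$ with
\[
\|f(t)-G\|_N\le2\|f(t_0)-G\|_N.
\]
On any finite interval, a solution bounded in $\mathcal X^1$ is determined by its initial value.
\end{lemma}

\begin{proof}
Let $E(t,x)$ and $c(t,x)$ be bounded in $W^{N,\infty}_x$ on a bounded time interval. For $k\le N$, the solution of $D_Eu+cu=S$ satisfies the standard estimate
\begin{equation}\label{transport}
\|u(t)\|_k\le\|u(t_0)\|_k+\int_{t_0}^t\big(C\|u\|_k+\|S\|_k\big)\,ds.
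\end{equation}
Indeed, the commutators of $D_E+c$ with $w_l\partial^m_n$, $|m|+|n|\le k$, are bounded by $C\|u\|_k$, and one integrates along characteristics. The regularity of $u$ is justified by mollifying the coefficients and data and passing to a weak-$*$ limit.

Start from $f^0\equiv f(t_0)$, and solve successively
\[
D_{E[f^i]}f^{i+1}+(\nu_0\rho[f^i]-3\beta)f^{i+1}=Q_+(f^i,f^i),\qquad f^{i+1}(t_0)=f(t_0).
\]
Duhamel's formula shows that every iterate is nonnegative. By \eqref{field}, Lemma~\ref{coll}(i) and \eqref{transport}, the iterates are bounded in $\mathcal X^N$ by $2(1+\|G\|_N)$ if $\tau$ is small.

The difference $d^{i+1}=f^{i+1}-f^i$ solves the same transport equation, with zero data and source
\[
Q_+(d^i,f^i)+Q_+(f^{i-1},d^i)-\nu_0\rho[d^i]f^i-\sigma^{-1}E[d^i]\cdot\nabla_vf^i.
\]
This source has norm at most $C\|d^i\|$. By \eqref{transport} with $k=0$, the iterates converge in $L^\infty_t\mathcal X^0$ for small $\tau$. The limit $f$ is a nonnegative solution, and it is bounded in $\mathcal X^N$ by weak-$*$ lower semicontinuity. The same difference estimate and Gr\"onwall's inequality give uniqueness.

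Finally, \eqref{heq} shows that $h=f-G$ satisfies $\|D_{E[h]}h\|_N\le C\|h\|_N$. By \eqref{transport}, $\|h(t)\|_N\le e^{C(t-t_0)}\|h(t_0)\|_N$. It remains to decrease $\tau$ so that $e^{C\tau}\le2$.
\end{proof}

\section{A Counterexample to \texorpdfstring{\eqref{printed}}{the Printed Estimate}}\label{appB}

\begin{proposition}
Let $N\ge2$ and $l\ge l_0$, and let $\alpha>0$ be sufficiently small. There is no constant $C$ for which \eqref{printed} holds for all data $F_0\ge0$ satisfying \eqref{data}, however small $\varepsilon_0$ is.
\end{proposition}

\begin{proof}
Take $\psi\in C_c^\infty(\{|v|<1\})$ with $\psi=1$ on $\{|v|\le\frac12\}$. For a large integer $J$, set
\[
h_0=\delta\cos(2\pi Jx_1)\psi(v),\qquad\delta=J^{-N-1}.
\]
Then $h_0$ has zero total mass and momentum, and $\|h_0\|_N\to0$ as $J\to\infty$. The profile $G$ is nonnegative \cite{DL}, and by \eqref{G} it is bounded below by a positive constant on the unit ball. So $G+h_0\ge0$ for large $J$. The right side of \eqref{printed} is $O(\delta J)$.

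By \eqref{main1} and \eqref{field}, we have $\|h\|+\|E\|_{L^\infty}\le C\delta$ and $\|\nabla_vh\|\le C$, uniformly in $J$. Let $D_0$ be the operator $D_E$ with zero field. Moving $\sigma^{-1}E\cdot\nabla_vh$ to the right side of \eqref{heq} gives $|D_0h|\le C_1\delta$, with $C_1$ independent of $J$.

The function $h$ is locally Lipschitz. The characteristic of $D_0$ through $(t,0,se_1)$ starts at $(-t\sigma(t)se_1,\sigma(t)se_1)$. Hence
\[
\big|h(t,0,se_1)-\delta\cos\big(2\pi Jt\sigma(t)s\big)\big|\le C_1t\delta\qquad\text{if }\sigma(t)|s|\le\tfrac12.
\]
Fix $t=1/(2C_1)$, and take $s=1/(2Jt\sigma(t))$ with $J\ge1/t$. Then
\[
h(t,0,se_1)-2h(t,0,0)+h(t,0,-se_1)\le-2\delta.
\]
Therefore $\|\partial_{v_1}^2h(t)\|\ge2\delta/s^2\ge8t^2\delta J^2$. This is incompatible with a bound $O(\delta J)$ as $J\to\infty$.
\end{proof}

\end{document}
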